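\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{problem}{Problem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title{Convexity Makes Iterated Search in 3D Optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that fractional cascading extends, with no loss, to lower envelopes in three dimensions. Let every vertex of a bounded-degree graph $\G$ carry a set of planes in $\R^3$, and let $n$ be the total input size. A query gives a point $q$ and a connected subgraph $\bH$, and asks on which side of the lower envelope $q$ lies at each vertex of $\bH$. Afshani, Nekrich and Staals answered such queries in $O(\log n+|\bH|\sqrt{\log n})$ time with linear space. We obtain the optimal query time $O(\log n+|\bH|)$, still with linear space. The structure is deterministic, runs on a pointer machine, and also searches shallow cuttings. If $\bH$ is revealed gradually, each vertex after the first takes constant time in the worst case.

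As consequences, 3D halfspace max queries take $O(\log n)$ time, and 4D orthogonal range reporting on a pointer machine takes the optimal $O(\log n+t)$ time for $t$ reported points, both with near-linear space.
\end{abstract}

\section{Introduction}

In an iterated search problem, a single query is put to many data sets. The data sets, or catalogs, are attached to the vertices of a \emph{catalog graph} $\G$ of bounded degree. A query comes with a connected subgraph $\bH\subset\G$ and must be answered on the catalog of every vertex of $\bH$. Searching the catalogs separately typically costs $O(|\bH|\log n)$ time. The best one can hope for is to pay for one search, and then a constant for each further vertex.

\subsection{Fractional Cascading}

For predecessor search in sorted lists, this is achieved by the fractional cascading technique of Chazelle and Guibas~\cite{CG86}, which uses $O(n)$ space and has $O(\log n+|\bH|)$ query time.

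\subsection{Beyond One Dimension}

Chazelle and Liu~\cite{CL04} proved that the same query time for planar point location requires nearly quadratic space on a pointer machine. Positive results therefore need more space, as in the work of Chan and Zheng~\cite{CZ22}, or more structure, as in the work of Afshani and Cheng~\cite{AC20} on axis-aligned subdivisions.

Afshani, Nekrich and Staals~\cite{ANS25} discovered that convexity is such a structure. They introduced \emph{lower envelope iterated search} in 3D (LEIS3D). Here a catalog is a set of planes, and a query point is to be compared with its lower envelope or, more generally, with a shallow cutting. With linear space, they obtained query time $O(\log n+|\bH|\sqrt{\log n})$ in general and $O((\log n+|\bH|)\log\log n)$ when $\G$ is a path. We know of no later improvement.

\subsection{A Brief Account of Our Results}

\subsubsection{Optimal Iterated Search for Lower Envelopes}

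We solve LEIS3D with $O(n)$ space and $O(\log n+|\bH|)$ query time on every graph of bounded degree (Theorem~\ref{thm:main}). This is optimal: one vertex already requires $\Omega(\log n)$ comparisons, and the output has size $|\bH|$. The constant cost per vertex is not amortized, and $\bH$ may grow on demand from any vertex seen so far.

The idea is as follows. We describe the position of $q$ at $O(\log\log n)$ \emph{levels}. Level $j$ gives a coarse position with respect to all catalogs within distance $\ell_j$ of the current vertex, where $\ell_j$ grows geometrically. Keeping every level up to date would cost $\Theta(\log\log n)$ per vertex, so we keep only one. From most positions, the higher levels can be recomputed when they are needed. The positions for which this fails are so rare that we can afford to store exact answers for a large neighborhood there. Hence the query can always work at the lowest level $j$ from which it is able to climb: it spends $O(\ell_j)$ time and receives the answers for the next $\Omega(\ell_j)$ vertices. To keep the space linear, we need coarse versions of a polytope whose overheads depend on the level and not on $n$. We get them from planar separators.

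Three ideas come from~\cite{ANS25}: that overlays of few convex polytopes are small, that one should search a whole neighborhood of $\G$ at once, and that a query can be answered by the conflict lists above the corners of a stored simplex. A hierarchy of $O(\log\log n)$ levels, all of which are visited, was used for dominance queries by Nekrich and Rahul~\cite{NR23}. Planar separators have been applied to shallow cuttings before, for example by Chan and Tsakalidis~\cite{CT16}.

\subsubsection{Some Consequences}

Below, $t$ is the output size.
\begin{itemize}
\item 3D halfspace max queries take $O(\log n)$ time with $O(n\log n)$ space. The previous query time was $O(\log^{3/2}n)$~\cite{ANS25}.
\item Colored and weighted 3D halfspace reporting improve in a similar way.
\item 4D orthogonal range reporting on a pointer machine takes $O(\log n+t)$ time with $O(n\log^4n\log^*n)$ space. Whether this query time is attainable with near-linear space was asked in~\cite{AAL12}. The best bound we know of was $O(\log n\log\log n+t)$, with $O(n\log^4 n)$ space~\cite{NR23}.
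\end{itemize}

\section{Preliminaries}

Let $H$ be a set of non-vertical planes in $\R^3$. The \emph{level} of a point with respect to $H$ is the number of planes that pass through or below it. The \emph{conflict list} of a triangle, which may be unbounded, consists of the planes that pass through or below some point of the triangle. We use shallow cuttings in the convex form stated in~\cite{ANS25}.

\begin{lemma}[\cite{Mat92,Chan00,CT16}]\label{lem:shallow}
Let $H$ be a set of planes in general position and let $1\le k<|H|$. There is a lower envelope of planes, divided into $O(|H|/k)$ triangles, such that every point of level at most $k$ lies on or below it, and every triangle has a conflict list of size $O(k)$.
\end{lemma}

These triangles form a \emph{$k$-shallow cutting}. For $k=0$ we take the lower envelope of $H$ itself, and no lists are required. For $k\ge |H|$ we take one triangle at $z=+\infty$, with list $H$.

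\begin{problem}[LEIS3D~\cite{ANS25}]
Each vertex $v$ of a bounded-degree graph $\G$ has a set $H_v$ of planes and a $k_v$-shallow cutting of $H_v$. Let $n=\sum_v(1+|H_v|)$. Given a point $q$ and a connected subgraph $\bH$, do one of the following for each $v\in\bH$:
\begin{enumerate}
\item[(i)] return a triangle above $q$ and on or below the cutting, with pointers to $O(1)$ conflict lists of the cutting whose union contains the conflict list of that triangle; or
\item[(ii)] report that the level of $q$ with respect to $H_v$ exceeds $k_v$.
\end{enumerate}
In the \emph{anchored} version, the returned triangles must be stored in advance. In the \emph{on-demand} version, each vertex of $\bH$ must be answered before the next one is revealed.
\end{problem}

In~\cite{ANS25} all $k_v$ are equal, and an on-demand subgraph is a walk. We need neither restriction. We work on a pointer machine, and the only operation applied to $q$ is to compare it with a stored plane.

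\begin{theorem}\label{thm:main}
The anchored, on-demand LEIS3D problem has a deterministic solution with $O(n)$ space that answers the first vertex of $\bH$ in $O(\log n)$ time and every later vertex in $O(1)$ worst-case time. Each later vertex may be a neighbor of any vertex revealed before it. In particular, the query time is $O(\log n+|\bH|)$.
\end{theorem}

\paragraph{Geometric conventions.}
Until Section~\ref{sec:reduction}, everything lies in a fixed closed tetrahedron $\Omega$. A \emph{polytope} is closed, convex and full-dimensional, and a \emph{cell} is the interior of a polytope. We write $|A|$ for the number of facets of a polytope or cell $A$; it has $O(|A|)$ edges and vertices. Tetrahedra other than $\Omega$ are open. A cell \emph{conforms} to a polytope if it is contained in it or disjoint from it.

A point is \emph{generic} if it avoids the finitely many planes that occur in the construction at hand. Only query points are assumed generic, and Section~\ref{sec:reduction} removes that assumption. A \emph{dissection} of a set is a finite family of disjoint tetrahedra that lie in the set and cover its generic points. A cell $K$ has a dissection into $O(|K|)$ tetrahedra. The \emph{stabbing number} of a family of cells is the largest number of its members that one line meets. A \emph{search tree} is a binary tree whose inner nodes compare $q$ with a plane.

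We use three standard results.
\begin{itemize}
\item \emph{Point location}~\cite{Cha93}. For $b$ planes there is a search tree of size $O(b^3)$ and depth $O(\log b)$ that finds the cell of their arrangement containing a generic point.
\item \emph{Nets}~\cite{HW87}. For a set $W$ of halfspaces and $\rho\ge2$, there is a subset $R\subset W$ of size $O(\rho\log\rho)$ such that every point of $\bigcap R$ lies outside at most $|W|/(4\rho)$ members of $W$.
\item \emph{Separators}~\cite{LT80}. In a planar graph with $N$ vertices, recursive separation gives vertex sets $S(r)$, decreasing as $r$ grows, such that $|S(r)|=O(N/\sqrt r)$ and deleting $S(r)$ leaves components with at most $r$ vertices.
\end{itemize}

\section{Building the Tools}

\subsection{Overlays with Small Stabbing Number}

The first lemma is a well-known consequence of the Dobkin--Kirkpatrick hierarchy~\cite{DK90}.

\begin{lemma}\label{lem:dk}
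Let $A$ be a polytope in the closure of a tetrahedron $\Delta$. Then $\Delta$ has a dissection into $O(|A|)$ tetrahedra conforming to $A$, with stabbing number $O(\log|A|)$.
\end{lemma}

\begin{proof}
Build the inner hierarchy of $A$, never deleting four fixed affinely independent vertices, and the outer hierarchy, never deleting the halfspaces of $\Delta$. This gives a chain $\emptyset=Q_0\subset Q_1\subset\dots\subset Q_p=\overline\Delta$ of convex sets that includes $A$. It has length $O(\log|A|)$ and total complexity $O(|A|)$, and each connected component of $Q_{i+1}\setminus Q_i$ has constant complexity. Dissect each component into $O(1)$ tetrahedra. A line meets $Q_{i+1}\setminus Q_i$ in at most two intervals, and hence meets at most two of its components.
\end{proof}

Let $\F$ be a family of tetrahedra. For a generic point $q\in\bigcup\F$, let $K(q)$ be the intersection of the members that contain $q$. The cells $K(q)$ form the \emph{overlay} of $\F$. They need not be disjoint. Note that $K(q)$ determines which members contain $q$, namely those that contain $K(q)$.

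\begin{lemma}\label{lem:overlay}
If $\F$ has stabbing number $\Lambda$, then its overlay has $O(|\F|\Lambda^3)$ cells, each with at most $4\Lambda$ facets, and has stabbing number $O(\Lambda^3)$.
\end{lemma}

\begin{proof}
A point lies in at most $\Lambda$ members, which bounds the number of facets.

Shrink the members slightly, so that the closed shrunken tetrahedra lie inside the originals and intersecting pairs still intersect. If two closed tetrahedra intersect, an edge of one meets the other. An edge meets at most $\Lambda$ members, so any $N$ members form at most $6\Lambda N$ intersecting pairs. We can therefore order $\F$ so that each member intersects at most $12\Lambda$ later ones. Given the first member that contains $q$, the others are determined by the position of $q$ among $48\Lambda$ planes. This leaves $O(\Lambda^3)$ possibilities per member.

Finally, if a line meets $K(q)$, then all members containing $q$ are among the at most $\Lambda$ members that the line meets. Their planes again leave $O(\Lambda^3)$ possibilities.
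\end{proof}

Let $\phi(K,A)$ be the number of facets of a polytope $A$ that meet a cell $K$. The \emph{load} of a family $\K$ of cells with respect to \emph{target} polytopes $A_1,\dots,A_m$ is
\[
\sum_{K\in\K}\Big(|K|+\sum_{i=1}^m\phi(K,A_i)\Big).
\]

\begin{lemma}\label{lem:load}
If $\K$ has stabbing number $\Lambda$, then its load is $O\big(m\sum_{K\in\K}|K|+\Lambda\sum_i|A_i|\big)$.
\end{lemma}

\begin{proof}
Fix a target $A$. Each edge of $A$ meets at most $\Lambda$ cells. So it suffices to show that, for each cell $K$, only $O(|K|)$ facets of $A$ meet $K$ while none of their edges does.

Such a facet contains the whole cross-section of $K$ by its plane, and some vertex of $K$ lies strictly beyond that plane. Suppose one vertex lay beyond two such facets. Join a point of $K$ interior to $A$ to a point of $K$ close to that vertex. The segment crosses both planes at points of $A$, so it leaves $A$ at a common point of the two facets. That point lies in $K$ and on an edge of each facet, a contradiction.
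\end{proof}

\subsection{Point Location Among Convex Polytopes}

The next lemma follows the sampling scheme of Clarkson~\cite{Cla88}. Lemma~\ref{lem:overlay} keeps the branching nearly linear.

\begin{lemma}\label{lem:pl}
For every $\eps>0$ there is a constant $a$ with the following property. For polytopes $A_1,\dots,A_m$ with at most $N$ facets each, there is a search tree of size $O(N^{1+\eps}m^a)$ and depth $O(\log(mN))$ that maps each generic $q\in\Omega$ to a stored tetrahedron that contains $q$ and conforms to every $A_i$.
\end{lemma}

\begin{proof}
Let $D=\lceil3/\eps\rceil$ and $\rho=2N^{1/D}$. We refine $\Omega$ in $D$ rounds. For a current tetrahedron $\Delta$ and each $A_i$ not yet known to be disjoint from $\Delta$, let $W_i$ be the set of facet halfspaces of $A_i$ that do not contain $\Delta$. Take a net $R_i\subset W_i$ and put $Q_i=\overline\Delta\cap\bigcap R_i$, so that $A_i\cap\Delta\subset Q_i$. If $Q_i$ has no interior, then $\Delta$ is disjoint from $A_i$. For each remaining $Q_i$, dissect $\Delta$ by Lemma~\ref{lem:dk}.

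The overlay of these dissections consists of disjoint cells with at most $4m$ facets each. Dissect these cells to obtain the children of $\Delta$. By Lemma~\ref{lem:overlay} there are at most $b=O(\rho m^5\log^4\rho)$ children, and a search tree of size $O(b^3)$ and depth $O(\log b)$ finds the one containing $q$.

A child that is disjoint from $Q_i$ is disjoint from $A_i$. If a child lies in $Q_i$, then every halfspace that fails to contain it misses one of its four vertices, so its list has size at most $|W_i|/\rho$. After $D$ rounds all remaining lists are empty, and so the tetrahedra conform to every $A_i$. The total size is $O(b^{D+2})=O(N^{1+\eps}m^{5(D+2)})$, and the depth is $O(D\log b)$.
\end{proof}

If $q$ is known to lie in a given family of cells, we only pay for the load of that family.

\begin{lemma}[local point location]\label{lem:local}
Let $\K$ have load $\mu$ with respect to $A_1,\dots,A_m$. There is a search tree of size $O(\mu^{1+\eps}(2m)^a)$ and depth $O(\log(m\mu))$ that maps each generic $q\in\bigcup\K$ to a stored tetrahedron that contains $q$ and conforms to every $A_i$.
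\end{lemma}

\begin{proof}
For each target $A$ we construct polytopes $A^-\subset A\subset A^+$ with $O(\mu)$ facets that agree with $A$ on $\bigcup\K$.

Let $A^-$ be the convex hull of the polytopes $\overline K\cap A$, over the cells $K\in\K$ that meet $A$. Omit $A^-$ if there are no such cells. Each of these polytopes has at most $|K|+\phi(K,A)$ facets, so $A^-$ has $O(\mu)$ vertices.

Let $A^+$ be cut from $\Omega$ by the halfspaces of the facets of $A$ that meet some cell, together with one separating halfspace for each cell disjoint from $A$. Suppose $q\in K\setminus A$ and $K$ meets $A$. A segment from a point of $K$ interior to $A$ to $q$ leaves $A$ inside $K$, through a facet whose halfspace excludes $q$. Hence $q\notin A^+$. The same is immediate if $K$ is disjoint from $A$.

Apply Lemma~\ref{lem:pl} to all the $A_i^-$ and $A_i^+$. If $q\in A_i$, the returned tetrahedron lies in $A_i^-$. Otherwise it is disjoint from $A_i^+$.
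\end{proof}

\subsection{Coarsening a Polytope}\label{sec:lens}

Let $P$ be a polytope, and triangulate its facets by diagonals. Fix two adjacent non-coplanar triangles and a point $o$ interior to their convex hull. All sets of triangles below contain these two. For such a set $T$, let $I(T)$ be the convex hull of its triangles. Let $O(T)$ be cut from $\Omega$ by the halfspaces that support $P$ along those triangles. Then $I(T)\subset P\subset O(T)$, and the number of facets of both polytopes is at most linear in $|T|$. We call $O(T)\setminus I(T)$ the \emph{shell} of $T$. It shrinks as $T$ grows. Since $o$ is interior to both polytopes, we have the following.
\begin{quote}
$(*)$\quad A ray from $o$ through a point $x$ of a triangle of $T$ meets the boundaries of $I(T)$ and $O(T)$ only at $x$. In particular, it misses the shell of $T$.
\end{quote}

Fix a set $S$ of triangles. The other triangles fall into \emph{patches}, which are their connected components under adjacency along edges. The \emph{rim} of a patch $\pi$ consists of the triangles of $S$ that share an edge with $\pi$. It is nonempty and has at most $3|\pi|$ triangles, and each triangle of $S$ is in at most three rims.

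Let $C(\pi)$ be the union of the open rays from $o$ through the points that lie on a triangle of $\pi$ and on no triangle of $S$. These cones are open and pairwise disjoint, and by $(*)$ they cover the shell of $S$. Every boundary point of $C(\pi)$ lies on a ray from $o$ through a rim triangle. (At a vertex shared by $\pi$ and $S$, walk around the vertex from $\pi$ to the first triangle of $S$.)

The \emph{lens} of $\pi$ is the part of the shell of $S$ inside $C(\pi)$. A connected subset of the shell lies in a single lens. A line meets the shell in at most two intervals, so it meets at most two lenses. If $S\subset S'$, then each lens of $S'$ lies in a lens of $S$.

\begin{lemma}\label{lem:lens}
Suppose that every patch of $S$ has at most $r$ triangles, where $r\ge2$.
\begin{enumerate}
\item[(a)] For every $T\supset S$ and every patch $\pi$ of $S$, only $O(r)$ facets of $I(T)$ and $O(T)$ meet $C(\pi)$.
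\item[(b)] Each lens has a dissection into $O(r\log^3r)$ tetrahedra, in such a way that all lenses together have $O(|S|\log^3r)$ tetrahedra, with stabbing number $O(\log^3r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $F$ be a facet of either polytope that meets $C(\pi)$. Suppose first that the relative interior of $F$ contains a boundary point $x$ of $C(\pi)$. By $(*)$, $x$ lies on a rim triangle. The plane of that triangle supports the polytope at $x$, so it contains $F$. This accounts for at most $3r$ facets of each polytope.

Otherwise the relative interior of $F$ lies in $C(\pi)$. If $F$ is a facet of $O(T)$, then it lies on $\partial\Omega$ or contains a triangle of $T$, and that triangle must belong to $\pi$. If $F$ is a facet of $I(T)$, then its vertices are vertices of $P$ in the closure of $C(\pi)$, and hence vertices of $\pi$. So $F$ is a face of the convex hull of the at most $3r$ vertices common to $I(T)$ and $\pi$. In both cases there are $O(r)$ such facets.

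(b) Let $I_\pi$ be cut from $\Omega$ by the halfspaces of the facets of $I(S)$ that meet $C(\pi)$. Define $O_\pi$ from $O(S)$ in the same way, and add the halfspaces of the rim triangles. By (a), $\delta_\pi=|I_\pi|+|O_\pi|=O(r)$. The proof of (a) shows that a facet meeting $C(\pi)$ either lies in the plane of a rim triangle of $\pi$ or meets no other cone. Hence $\sum_\pi\delta_\pi=O(|S|)$.

Inside $C(\pi)$, the polytopes $I_\pi$ and $O_\pi$ agree with $I(S)$ and $O(S)$, because a segment from $o$ to a point of the cone can only leave these through facets that meet the cone. Moreover, the boundary of $C(\pi)$ misses $O_\pi\setminus I_\pi$: a ray through a rim triangle is in $I_\pi$ up to that triangle and outside $O_\pi$ after it.

Apply Lemma~\ref{lem:dk} to $I_\pi$ and to $O_\pi$ within $\Omega$, and overlay the two dissections. A cell that lies in $O_\pi\setminus I_\pi$ is contained in $C(\pi)$ or disjoint from it. Those contained in $C(\pi)$ lie in the lens and cover its generic points. By Lemma~\ref{lem:overlay} there are $O(\delta_\pi\log^3r)$ of them, with stabbing number $O(\log^3r)$. Each is an intersection of two tetrahedra, so it has a dissection of constant size. As a line meets at most two lenses, the claim follows.
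\end{proof}

\subsection{Iterated Search Among Polytopes}

We now prove the statement from which Theorem~\ref{thm:main} follows.

\begin{theorem}\label{thm:poly}
Let $\G$ have maximum degree three, let each vertex $v$ carry a polytope $P_v\subset\Omega$, and let $n=\sum_v|P_v|$. There is a read-only structure of size $O(n)$ that supports \emph{fingers} of constant size, as follows. For a generic $q\in\Omega$, a finger at any vertex can be created in $O(\log n)$ time, and a finger can be moved along an edge in $O(1)$ worst-case time. A finger at $v$ points to a stored tetrahedron that contains $q$ and conforms to $P_v$, and it tells whether $q\in P_v$.
\end{theorem}

The proof occupies this subsection.

\subsubsection{Levels and States}

Let $B(v,\ell)$ be the set of the at most $3\cdot2^\ell$ vertices within distance $\ell$ of $v$. We smooth the catalog sizes by setting
\[
n_v=\max_u|P_u|\,4^{-\dist(u,v)}.
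\]
Then $|P_v|\le n_v\le n$, $\;n_u\le4^{\dist(u,v)}n_v$, and $\sum_vn_v=O(n)$. So it suffices to use $O(n_v)$ space for each vertex $v$.

For a large constant $c$, and for $j\ge-1$, put
\[
\ell_j=4\cdot12^{j+1},\qquad s_j=2^{c\ell_j},\qquad\text{so that } s_{j+1}=s_j^{12}.
\]
We use Lemma~\ref{lem:local} with $\eps=1/576$, so that $s_{j+1}^\eps=s_{j-1}^{1/4}$. At level $j$, the notation $O^*(x)$ means $O(2^{b\ell_j}x)$ for a constant $b$ that \emph{does not depend on $c$}. The constant in the $O(\cdot)$ may depend on $c$. For example, $|B(v,\ell_{j+1})|$ and $\log s_j$ are $O^*(1)$, and $|P_u|\le n_u=O^*(n_v)$ for $u\in B(v,\ell_{j+1})$. We choose $c$ last, so large that each of the finitely many factors $2^{b\ell_j}$ below is at most $s_{j-1}^{1/4}$.

The \emph{top level} $L(v)$ is the least $j\ge1$ with $s_j\ge n_v$. The levels of $v$ are $1,\dots,L(v)$. We have $\ell_{L(v)}=O(\log n)$, and $s_{j-1}=O(n_v)$ at every level $j$ of $v$.

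Apply Section~\ref{sec:lens} to each $P_u$, and write $I_u(T)$ and $O_u(T)$ for the resulting polytopes. The adjacency graph of the triangles is planar. Separators therefore give sets $S_u^1\supset S_u^2\supset\cdots$, where $S_u^j$ has $O(1+|P_u|/s_j)$ triangles and its patches have at most $s_j^2$ triangles. Write $I_u^j=I_u(S_u^j)$ and $O_u^j=O_u(S_u^j)$, and call the lenses of $S_u^j$ the \emph{level-$j$ lenses} of $u$. A tetrahedron that contains $q$ and conforms to $I_u^j$ and $O_u^j$ determines which level-$j$ lens of $u$ contains $q$, if any.

For $j<L(v)$, the \emph{state} $Y_v^j(q)$ of a generic point $q$ is the set of level-$j$ lenses that contain $q$ and belong to vertices of $B(v,\ell_j)$. A vertex is \emph{pending} in a state if one of its lenses occurs in it. Dissect all level-$j$ lenses of $B(v,\ell_j)$ by Lemma~\ref{lem:lens}(b). This gives $O^*(n_v/s_j)$ tetrahedra with stabbing number $O^*(1)$. The \emph{cover} of a nonempty state $Y$ consists of the cells $K(q)$ of their overlay with $Y_v^j(q)=Y$. Each cell of the overlay belongs to exactly one cover, and it lies in every lens of that state.

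At level $L(v)$ there is a single state, which we count as nonempty. Its cover is the interior of $\Omega$, and all vertices of $B(v,\ell_{L(v)})$ are pending in it. By the load of a state we mean the load of its cover.

\begin{lemma}\label{lem:states}
Fix $v$ and a level $j$ of $v$.
\begin{enumerate}
\item[(a)] Suppose that all nonempty states take their targets from a common list of $O^*(1)$ polytopes with $Z$ facets in total. Then their loads sum to $O^*(1+n_v/s_j+Z)$.
\item[(b)] Suppose that a nonempty state has $O^*(1)$ targets, each of the form $I_u(T)$ or $O_u(T)$ with $u$ pending and $T\supset S_u^j$. Then its load is $O^*(s_j^4)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $j<L(v)$. By Lemma~\ref{lem:overlay}, the overlay has $O^*(n_v/s_j)$ cells with $O^*(1)$ facets each, and its stabbing number is $O^*(1)$. Lemma~\ref{lem:load} now gives (a). The lenses of one state contain $O^*(s_j^2)$ tetrahedra. Applying Lemma~\ref{lem:overlay} to these shows that its cover has $O^*(s_j^2)$ cells. Each cell lies in a lens of every pending vertex, so it meets $O(s_j^2)$ facets of each target by Lemma~\ref{lem:lens}(a). This gives (b).

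For $j=L(v)$ there is one cell, so (a) is clear. Part (b) holds because each target has $O^*(n_v)=O^*(s_j)$ facets.
\end{proof}

For $j\ge2$, the \emph{down tree} of a nonempty state at $(v,j)$ is the search tree of Lemma~\ref{lem:local} for its cover, with the targets $I_u^{j-1}$ and $O_u^{j-1}$ for all pending $u$. If $u\in B(v,\ell_j)$ is not pending, then $q$ is in no level-$j$ lens of $u$, and hence in no level-$(j-1)$ lens of $u$. We conclude the following.
\begin{quote}
(D)\quad The down tree of $Y_v^j(q)$ has $O^*(s_j^{4+4\eps})$ leaves. The leaf reached by $q$ determines $Y_w^{j-1}(q)$ for every $w$ with $\dist(v,w)\le\ell_j/2$ and $j-1\le L(w)$.
\end{quote}
Here we used that $B(w,\ell_{j-1})\subset B(v,\ell_j)$.

\subsubsection{Safe States}

Let $j<L(v)$. A nonempty state at $(v,j)$ is \emph{heavy} if its load exceeds $s_{j+1}$ with respect to the targets
\[
I_u^j,\ O_u^j,\ I_u^{j+1},\ O_u^{j+1}\qquad(u\in B(v,\ell_{j+1})).
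\]
By Lemma~\ref{lem:states}(a), there are $O^*(n_v/s_{j+1})$ heavy states at $(v,j)$.

We define safety by downward induction on $j$. States at a top level are \emph{safe}. For $j<L(v)$, a state $Y$ at $(v,j)$ is \emph{unsafe} if one of the following holds, and safe otherwise.
\begin{enumerate}
\item $Y$ is empty or heavy.
\item There are a generic point $q$ with $Y_v^j(q)=Y$ and a vertex $w$ with $\dist(v,w)\le\ell_{j+1}/2$ and $j+1<L(w)$, such that $Y_w^{j+1}(q)$ is unsafe.
\end{enumerate}

\begin{lemma}[unsafe states are rare]\label{lem:rare}
There are $O(n_v/s_j^6)$ nonempty unsafe states at $(v,j)$.
\end{lemma}

\begin{proof}
Let $\beta_j$ be the maximum over $v$ of this number divided by $n_v$. It is zero for large $j$. If $Y$ is nonempty in rule 2, then so is $Y_w^{j+1}(q)$, because the lenses are nested and $B(v,\ell_j)\subset B(w,\ell_{j+1})$. There are $O^*(1)$ choices of $w$, each with $n_w=O^*(n_v)$. By (D), each nonempty unsafe state at $(w,j+1)$ makes $O^*(s_{j+1}^{4+4\eps})$ states at $(v,j)$ unsafe. Together with the heavy states, this gives a constant $C$ such that
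\[
\beta_j\le C\big(s_{j+1}^{-1/2}+s_{j+1}^5\,\beta_{j+1}\big).
\]
We claim that $\beta_j\le2Cs_{j+1}^{-1/2}$ whenever $s_{j+1}\ge4C^2$. Indeed, downward induction gives $\beta_{j+1}\le2Cs_{j+1}^{-6}$, and so $\beta_j\le C(s_{j+1}^{-1/2}+2Cs_{j+1}^{-1})\le2Cs_{j+1}^{-1/2}$. The $O(1)$ remaining levels only change the constant. Finally, $s_{j+1}^{1/2}=s_j^6$.
\end{proof}

Fix the query point $q$. The \emph{height} $h(v)$ is the least $j$ for which $Y_v^j(q)$ is safe. By rule 2 with $w=v$, the state of $q$ is safe at all levels from $h(v)$ to $L(v)$.

\begin{lemma}[the height changes slowly]\label{lem:height}
If $\dist(v,w)\le\ell_{h(v)-1}/2$, then $|h(v)-h(w)|\le1$.
\end{lemma}

\begin{proof}
We first show that if $j\ge1$, $h(x)\ge j+2$ and $\dist(x,y)\le\ell_{j+1}/2$, then $h(y)\ge j+1$. The state $Y_x^{j+1}(q)$ is unsafe, so $j+1<L(x)$ and $n_x>s_{j+1}$. Hence $n_y>2^{-\ell_{j+1}}s_{j+1}\ge s_j$, which means $j<L(y)$. By rule 2, $Y_y^j(q)$ is unsafe, as claimed.

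If $h(v)\ge3$, the choice $(x,y,j)=(v,w,h(v)-2)$ gives $h(w)\ge h(v)-1$. For $h(v)\le2$ this is trivial. If we had $h(w)\ge h(v)+2$, the choice $(x,y,j)=(w,v,h(v))$ would give $h(v)\ge h(v)+1$.
\end{proof}

\subsubsection{The Data Structure}

We store only the safe states. A safe state $Y$ at $(v,j)$ has up to three search trees, each built on its cover by Lemma~\ref{lem:local}.

\paragraph{The down tree.} For $j\ge2$, this is the tree defined above.

\paragraph{The up tree.} For $j<L(v)$, its targets are $I_u^{j+1}$ and $O_u^{j+1}$ for all $u\in B(v,\ell_{j+1})$. Its leaves determine $Y_v^{j+1}(q)$.

\paragraph{The answer tree.} For each $u\in B(v,\ell_{j-1})$ we define a set $T_u$ of triangles of $P_u$, which depends on $(v,j)$ but not on $Y$. If $j=1$, it contains all triangles. If $j\ge2$, it consists of $S_u^{j-1}$ and of every patch of $S_u^{j-1}$ whose lens occurs in an unsafe state at $(v,j-1)$. A state has at most one lens of $u$, and a patch has at most $s_{j-1}^2$ triangles. So Lemma~\ref{lem:rare} gives
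\begin{equation}\label{eq:T}
|T_u|=O^*(n_v/s_{j-1}).
\end{equation}
This also holds for $j=1$, as $s_0$ is a constant. For each $u\in B(v,\ell_{j-1})$, the answer tree has the targets $I_u(T_u)$ and $O_u(T_u)$ if $u$ is pending in $Y$, and the targets $I_u^j$ and $O_u^j$ if it is not.

\begin{lemma}\label{lem:answer}
Let $j=h(v)$. The tetrahedron that the answer tree of $Y_v^j(q)$ returns for $q$ conforms to $P_u$ for every $u\in B(v,\ell_{j-1})$.
\end{lemma}

\begin{proof}
The tetrahedron conforms to the two targets of $u$, and $P_u$ lies between them. So it suffices to show that $q$ is not in the shell between these targets. If $u$ is not pending, this holds by definition. If $u$ is pending and $j=1$, the shell is empty.

Let $u$ be pending and $j\ge2$, and suppose that $q$ is in the shell of $T_u$. Then $q$ is in the shell of $S_u^{j-1}$, so it lies in the lens of some patch $\pi$. This lens occurs in $Y_v^{j-1}(q)$, which is unsafe because $j=h(v)$. Hence $\pi\subset T_u$. But then the ray from $o$ through $q$ passes through a triangle of $T_u$, contradicting $(*)$.
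\end{proof}

\paragraph{Keeping track of the current vertex.}
We will traverse these trees while the finger is moving in $\G$. For this purpose, every state and every tree node at $(v,j)$ is stored once for each $x\in B(v,\ell_j)$. The record of a node for $x$ has pointers to the records of its children for $x$, and to the records of the same node for the neighbors of $x$ in the ball. A pointer to such a record is called a \emph{cursor}. In constant time, a cursor can descend one node or follow one edge of $\G$.

The record of a state points to the roots of its trees, and the record of a leaf points back to its state. A leaf of an up tree also points to $Y_v^{j+1}(q)$. The record for $x$ of a leaf of a down tree points to $Y_v^{j-1}(q)$ and to $Y_x^{j-1}(q)$, whenever these are determined by (D) and safe. All these pointers lead to the record for the same $x$, when it exists. The record for $x$ of a leaf of an answer tree holds the tetrahedron and tells whether it lies in $P_x$. Records also hold their level, and each vertex points to its top state.

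\paragraph{The space analysis.}
Fix $(v,j)$. Every stored tree has $O^*(1)$ targets and load $O^*(s_{j+1})$. For down trees, and for the pending vertices in answer trees, this follows from Lemma~\ref{lem:states}(b). For the other targets, it holds because a safe state is not heavy; recall that a top state has no up tree and no non-pending vertex. Every tree at level $j$ therefore has depth $O(\ell_j)$.

By Lemma~\ref{lem:states}(a) and~\eqref{eq:T}, the loads of all trees at $(v,j)$ sum to $O^*(n_v/s_{j-1})$. By Lemma~\ref{lem:local}, their total size, including the $O^*(1)$ copies of each node, is
\[
O^*\big(s_{j+1}^{\eps}\,n_v/s_{j-1}\big)=O^*\big(n_v/s_{j-1}^{3/4}\big)=O\big(n_v/s_{j-1}^{1/2}\big).
\]
The sum over all levels is $O(n_v)$, and the sum over all vertices is $O(n)$.

\subsubsection{The Query}

Suppose that we hold a safe state of $q$ at a vertex $w$. To \emph{settle} at $w$, we use down trees to move to the next lower state at $w$ for as long as that state exists and is safe. This stops at level $h(w)$, where we traverse the answer tree. By Lemma~\ref{lem:answer}, the leaf we reach has the answers for all of $B(w,\ell_{h(w)-1})$.

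A finger consists of two cursors and a constant amount of control information. The \emph{front} cursor rests at the leaf obtained by settling at some vertex $v$, the \emph{center}, and it supplies the answers. The \emph{back} cursor prepares the next center. To create a finger at $v$, we settle at $v$ starting from its top state. This takes $O(\sum_{j\le L(v)}\ell_j)=O(\log n)$ time.

The back cursor works in rounds. With center $v$ and $h=h(v)$, a round starts from the state $Y_v^h(q)$ and proceeds as follows.
\begin{enumerate}
\item If $L(v)\ge h+2$, traverse two up trees to reach $Y_v^{h+2}(q)$, and then traverse its down tree.
\item Let $w$ be the vertex at which the finger now stands. If $L(v)\ge h+2$ and $L(w)\ge h+2$, go to $Y_w^{h+1}(q)$, which the leaf of Step 1 provides. Otherwise go to the top state of $w$.
\item Settle at $w$. The back cursor then becomes the front cursor, $w$ becomes the center, and the next round starts.
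\end{enumerate}
To move the finger along an edge, we move both cursors along that edge and carry out the next $\sigma$ operations of the current round, stopping early if the round ends. Here $\sigma$ is a constant fixed below, so a move takes $O(1)$ time.

\paragraph{Correctness and the query time.}
We prove by induction that, whenever a round starts, the finger is within distance $\ell_{h-1}/4$ of the center $v$. This is clear for the first round.

During the first $\ell_{h-2}/4$ moves of a round, the finger stays within distance $\ell_{h-1}/2$ of $v$. So the front cursor remains valid, and Lemma~\ref{lem:height} gives $h-1\le h(w)\le h+1$ for any vertex $w$ visited in this time.

The states in Step 1 are safe, since their levels are at least $h$. If Step 2 goes to $Y_w^{h+1}(q)$, then this state is determined by (D), and it is safe because $h(w)\le h+1$. If Step 2 goes to the top state of $w$, then $L(w)\le h+2$. To see this, note that either $L(w)\le h+1$, or $L(v)\le h+1$ and then $n_w\le2^{\ell_{h-1}}s_{h+1}\le s_{h+2}$. Step 3 therefore uses only levels between $h-1$ and $h+2$. All the records we need exist, because we use levels at least $h$ at $v$ and at least $h-1$ at $w$, while the finger is within distance $\ell_{h-1}/2$ of $v$ and $\ell_{h-2}/4$ of $w$.

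Thus a round traverses $O(1)$ trees of depth $O(\ell_h)=O(\ell_{h-2})$. We fix $\sigma$ so large that it ends within $\ell_{h-2}/4$ moves, which is a positive integer. At that time the finger is within distance $\ell_{h-2}/4\le\ell_{h(w)-1}/4$ of the new center $w$. This completes the induction and the proof of Theorem~\ref{thm:poly}. \qed

\subsection{Solving LEIS3D}\label{sec:reduction}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Replace each vertex of degree more than three by a tree of constant size whose additional vertices have empty catalogs. Let $P_v$ be the convex region on or below the shallow cutting of $v$. If the cutting is the triangle at infinity, then $P_v=\R^3$ and the answer at $v$ is fixed.

Replace $q$ by $q^+=q+(\eta^2,\eta^3,\eta)$ for an infinitesimal $\eta>0$. This point is generic, and it can be compared with a plane in constant time. The input planes below $q^+$ are exactly those that pass through or below $q$.

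We build one structure for each orthant. The projective map
\[
(x,y,z)\mapsto\frac{(|x|,|y|,|z|)}{1+|x|+|y|+|z|}
\]
takes an open orthant onto the interior of a tetrahedron $\Omega$ and preserves planes. It takes the part of $P_v$ in the orthant to a convex set whose closure is a polytope, unless that part has no interior. In that case we record that $q^+\notin P_v$ and use $\Omega$ as a placeholder. Now apply Theorem~\ref{thm:poly}. The structure is read-only and fingers have constant size. So we can keep a finger at every revealed vertex and continue from any of them.

If $q^+\notin P_v$, then the level of $q$ exceeds $k_v$, and we give answer (ii). Otherwise we obtain a stored tetrahedron $\Delta\subset P_v$ that contains $q^+$. In the original space, its closure is generated by four vertices. Some of them may be directions at infinity, but at least one is a point $p$. We return the facet of $\Delta$ directly above $q^+$ as the anchor.

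It remains to provide the lists. For each finite vertex of $\Delta$, store a pointer to a triangle of the cutting above it. For each direction $d$, store a pointer to a triangle that lies above $p+\theta d$ for all large $\theta$. A plane in the conflict list of the anchor passes through or below some point of $\overline\Delta$. By linearity, it passes through or below a finite vertex, or it passes below $p+\theta d$ for one of the directions $d$ and all large $\theta$. Hence it is in one of these four lists. The lists take $O(n)$ space in total by Lemma~\ref{lem:shallow}.
\end{proof}

\section{Some Applications}

By duality, finding the points in a query halfspace is the same as finding the planes that pass through or below a query point $q$. The first theorem uses the reductions of~\cite{ANS25}, with Theorem~\ref{thm:main} substituted.

\begin{theorem}
Let $n$ points in $\R^3$ be given.
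\begin{enumerate}
\item[(a)] If the points are weighted, the heaviest point in a query halfspace can be found in $O(\log n)$ time with $O(n\log n)$ space.
\item[(b)] If the points have $m\ge2$ colors, the $t$ colors present in a query halfspace can be reported in $O(\log n+m)$ time with $O(n)$ space, or in $O(\log n+t\log(2m/t))$ time with $O(n\log m)$ space.
\end{enumerate}
\end{theorem}

\begin{proof}
We use $k_v=0$ throughout, so the answer at $v$ tells whether some plane of $H_v$ passes through or below $q$. For (a), let $\G$ be a balanced tree over the planes sorted by weight, and let $H_v$ consist of the planes in the subtree of $v$. Descend from the root, entering the heavier child whenever its answer is positive and the lighter child otherwise. For (b), let $\G$ be either a path with one vertex per color or a balanced tree over the colors. In the tree, explore the children of all nodes with a positive answer. This visits $O(1+t\log(2m/t))$ nodes.
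\end{proof}

\begin{theorem}\label{thm:weighted}
A set of $n$ weighted points in $\R^3$ can be stored in $O(n\log n\log^*n)$ space so that the $t$ points in a query halfspace with weights in a query interval can be reported in $O(\log n+t)$ time. With $O(n\log n)$ space, the query time is $O(\log n\log\log n+t)$.
\end{theorem}

\begin{proof}
Take the balanced tree ordered by weight. To each node $v$ attach a path of copies of $H_v$ with parameters $k_1=1$ and $k_{i+1}=2^{k_i}$, ending at the first $k_i\ge|H_v|$. Store every conflict list in the structure of Afshani and Chan~\cite{AC09}, which reports the $t'$ planes below a point, out of $N$, in $O(\log N+t')$ time with $O(N)$ space. The total space is $O(n\log n\log^*n)$.

The query interval splits into $O(\log n)$ canonical nodes, which hang off two paths from the root. At a canonical node $v$ with $t_v$ outputs, follow the attached path to the first index $i$ that gives answer (i). Query the returned lists and remove duplicates by marking. This takes $O(i+\log k_i+t_v)$ time. If $i>1$, then $t_v>k_{i-1}=\log k_i$, so the time is $O(1+t_v)$.

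For the second bound, use only the two parameters $\lceil\log n\rceil$ and $|H_v|$. Each canonical node then takes $O(\log\log n+t_v)$ time.
\end{proof}

\begin{theorem}
On a pointer machine, orthogonal range reporting among $n$ points in $\R^4$ can be solved with $O(\log n+t)$ query time and $O(n\log^4n\log^*n)$ space. If the query is unbounded below in the first three coordinates, $O(n\log n\log^*n)$ space suffices. Besides comparing coordinates, the query algorithm only subtracts and compares integers of $O(\log n)$ bits.
\end{theorem}

\begin{proof}
The first claim follows from the second by the standard reduction that adds one side to the query at the cost of a factor $O(\log n)$ in space and $O(1)$ in time; see~\cite{NR23}.

For the second claim, treat the fourth coordinate as a weight and use the known reduction of dominance to halfspaces~\cite{CLP11}. Binary search converts the first three coordinates of the query to ranks $a_1,a_2,a_3$. A point with ranks $i_1,i_2,i_3$ satisfies $i_e\le a_e$ for $e=1,2,3$ if and only if $\sum_e4^{i_e-a_e}\le7/2$. This says that a plane determined by the point passes below $q=(4^{-a_1},4^{-a_2},-4^{-a_3})$. The inequality is never tight, so the planes can be perturbed into general position. Now follow the proof of Theorem~\ref{thm:weighted}, but store the conflict lists in Afshani's pointer machine structure for 3D dominance reporting~\cite{Afs08}, which has the same bounds as~\cite{AC09}.

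It remains to avoid large numbers. Comparing $q$ with a stored plane means finding the sign of $\sum_{e=0}^3\gamma_e4^{-a_e}$, where $a_0=0$ and the $\gamma_e$ are known in advance. Discard the terms with $\gamma_e=0$. By comparing the differences $a_e-a_{e'}$ with stored integers of absolute value at most $n+1$, we can order the terms by absolute value and decide whether two of them are within a factor of four. If no two are, the largest term gives the sign. Otherwise some difference $a_e-a_{e'}$ has one of at most three known values. For each such value, the two terms merge into one with a coefficient known in advance, and we continue with fewer terms. If no term remains, the sum is zero and the sign at $q^+$ is known in advance. Each comparison with a plane thus becomes a decision tree of constant size on the ranks.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Afs08} P.~Afshani. On dominance reporting in 3D. In \emph{Proc. ESA}, 2008.
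\bibitem{AAL12} P.~Afshani, L.~Arge, and K.~G. Larsen. Higher-dimensional orthogonal range reporting and rectangle stabbing in the pointer machine model. In \emph{Proc. SoCG}, 2012.
\bibitem{AC09} P.~Afshani and T.~M. Chan. Optimal halfspace range reporting in three dimensions. In \emph{Proc. SODA}, 2009.
\bibitem{AC20} P.~Afshani and P.~Cheng. 2D generalization of fractional cascading on axis-aligned planar subdivisions. In \emph{Proc. FOCS}, 2020.
\bibitem{ANS25} P.~Afshani, Y.~Nekrich, and F.~Staals. Convexity helps iterated search in 3D. In \emph{Proc. SoCG}, 2025. arXiv:2504.07545.
\bibitem{Chan00} T.~M. Chan. Random sampling, halfspace range reporting, and construction of $(\le k)$-levels in three dimensions. \emph{SIAM J. Comput.}, 30, 2000.
\bibitem{CLP11} T.~M. Chan, K.~G. Larsen, and M.~P\u{a}tra\c{s}cu. Orthogonal range searching on the RAM, revisited. In \emph{Proc. SoCG}, 2011.
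\bibitem{CT16} T.~M. Chan and K.~Tsakalidis. Optimal deterministic algorithms for 2-d and 3-d shallow cuttings. \emph{Discrete Comput. Geom.}, 56, 2016.
\bibitem{CZ22} T.~M. Chan and D.~W. Zheng. Hopcroft's problem, log-star shaving, 2D fractional cascading, and decision trees. In \emph{Proc. SODA}, 2022.
\bibitem{Cha93} B.~Chazelle. Cutting hyperplanes for divide-and-conquer. \emph{Discrete Comput. Geom.}, 9, 1993.
\bibitem{CG86} B.~Chazelle and L.~J. Guibas. Fractional cascading: I. A data structuring technique; II. Applications. \emph{Algorithmica}, 1, 1986.
\bibitem{CL04} B.~Chazelle and D.~Liu. Lower bounds for intersection searching and fractional cascading in higher dimension. \emph{J. Comput. Syst. Sci.}, 68, 2004.
\bibitem{Cla88} K.~L. Clarkson. A randomized algorithm for closest-point queries. \emph{SIAM J. Comput.}, 17, 1988.
\bibitem{DK90} D.~P. Dobkin and D.~G. Kirkpatrick. Determining the separation of preprocessed polyhedra: a unified approach. In \emph{Proc. ICALP}, 1990.
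\bibitem{HW87} D.~Haussler and E.~Welzl. $\eps$-nets and simplex range queries. \emph{Discrete Comput. Geom.}, 2, 1987.
\bibitem{LT80} R.~J. Lipton and R.~E. Tarjan. Applications of a planar separator theorem. \emph{SIAM J. Comput.}, 9, 1980.
\bibitem{Mat92} J.~Matou\v{s}ek. Reporting points in halfspaces. \emph{Comput. Geom.}, 2, 1992.
\bibitem{NR23} Y.~Nekrich and S.~Rahul. 4D range reporting in the pointer machine model in almost-optimal time. In \emph{Proc. SODA}, 2023. arXiv:2211.03161.
\end{thebibliography}

\end{document}
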